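\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Set}{\textnormal{\bf Set}}
\newcommand{\Enrich}[1]{#1\textnormal{-Cat}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\iso}{\cong}
\newcommand{\ev}[1]{\langle #1 \rangle}
\newcommand{\bang}{\mathord{!}}

\begin{document}

\title{Multitensors and monads without distributivity}
\author{Claude}
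\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper Weber's correspondence between multitensors on a category $V$ and monads on the category $\G V$ of $V$-graphs is extended to multitensors which do not preserve coproducts. Multitensors which merely absorb the initial object correspond to the monads which are directed and satisfy the nerve theorem for linear graphs, and every accessible multitensor on a cocomplete category falls under this correspondence once a new initial object is adjoined. As an application, the lifting theorem of Batanin, Cisinski and Weber is proved for all accessible multitensors. We also determine exactly when the monad of a distributive multitensor on a lextensive category is a local right adjoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An enriched category is an enriched graph with algebraic structure, and this structure can be specified in two ways. One may give a monad $T$ on the category $\G V$ of graphs enriched in $V$. Alternatively one may give a multitensor $E$ on $V$, that is a lax monoidal structure, and ask for composition maps
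\[ E(X(x_0,x_1),\dots,X(x_{n-1},x_n)) \to X(x_0,x_n). \]
When the $T$-algebras are the $E$-categories we write $T=\Gamma E$.

Building on \cite{BW}, Weber \cite{W} worked out the relation between the two descriptions when $E$ is \emph{distributive}, meaning that it preserves coproducts in each variable. In that case
\begin{equation}\label{eq:paths}
\Gamma E(X)(a,b) = \coprod_{a=x_0,\dots,x_n=b} E(X(x_0,x_1),\dots,X(x_{n-1},x_n)).
\end{equation}
Any monad $T$ on $\G V$ which fixes objects determines a multitensor $\Tb$, and is called \emph{path-like} when its homs are obtained from $\Tb$ by formula (\ref{eq:paths}). Theorem(4.2.4) of \cite{W} states that the monads of distributive multitensors are precisely the path-like $T$ for which $\Tb$ is distributive, and that $\Tb$ is then the multitensor in question. To our knowledge this has remained the most general such characterisation.

Distributivity excludes some very familiar structures. Linear categories, and categories enriched in convex sets or in semigroups, are all described by multitensors on $\Set$, and none of these multitensors is distributive. Formula (\ref{eq:paths}) is false for them, since parallel paths through different vertices can be combined into a single arrow. Moreover path-likeness by itself is the wrong condition: in example(\ref{ex:path-like}) we exhibit a path-like monad which comes from no multitensor at all.

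Our main result, theorem(\ref{thm:main}), replaces preservation of all coproducts by a weak form of preservation of the empty one. Call $E$ \emph{absorbing} when $E(Z_1,\dots,Z_n)$ is the initial algebra of the unary monad $E_1$ as soon as some $Z_i$ is initial. All distributive multitensors, and all the examples just mentioned, are absorbing. We prove, for any $V$ with an initial object, that
\begin{quote}
\emph{a monad $T$ on $\G V$ over $\Set$ is of the form $\Gamma E$ with $E$ absorbing iff it is directed and nervous, and then $E \iso \Tb$.}
\end{quote}
Directedness says that for a linear graph $Z$, the hom $TZ(i,j)$ depends only on the part of $Z$ between $i$ and $j$. Nervousness, a notion due to Bourke and Garner \cite{BG}, says that the nerve theorem holds for $T$, here with the linear graphs as arities. Neither condition implies the other. The hypothesis on $E$ cannot be deleted, because non-isomorphic multitensors may have the same enriched categories. We do not characterise the monads on $\G V$ of non-absorbing multitensors, beyond showing that they are nervous. However every multitensor on $V$ extends to an absorbing one on the category $V_\bot$ obtained by adjoining a new initial object, and in this way corollary(\ref{cor:all}) classifies \emph{all} accessible multitensors on a cocomplete $V$ by monads on $\G (V_\bot)$.

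Batanin, Cisinski and Weber asked in \cite{BCW} question(1.1) whether a multitensor $E$ can be replaced by one on $V^{E_1}$ which has trivial unary part and the same enriched categories. Using Weber's characterisation they proved that it can when $V$ is cocomplete and $E$ is accessible and distributive (\cite{BCW} theorem(3.3)). In theorem(\ref{thm:lift}) we follow their strategy with the new characterisation, and remove distributivity altogether.

The other principal result of \cite{W}, theorem(3.3.1), compares properties of $E$ with those of $\Gamma E$. Each of its four parts is strengthened in theorem(\ref{thm:properties}). In particular, local right adjointness is transferred in \cite{W} when $V$ is locally presentable and locally connected. We show that presentability is irrelevant, and that local connectedness over the objects $E(1,\dots,1)$ of arity at least two is necessary as well as sufficient.

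This article is organised as follows. Section(\ref{sec:prelim}) recalls the construction of $\Tb$, gives its universal property, and discusses nervous monads. In section(\ref{sec:absorbing}) we compute the free $E$-category on a linear graph for absorbing $E$. The characterisation is proved in section(\ref{sec:characterisation}), the lifting theorem in section(\ref{sec:lifting}), and the results on properties of $\Gamma E$ in section(\ref{sec:properties}).

\emph{Notation and terminology}. We keep the notation of \cite{W}, whose results are numbered as in the arXiv version. Categories are locally small, and $V$ always has an initial object $\emptyset$. Monadicity is meant in the strict sense, and extensivity refers to all small coproducts. The letter $\lambda$ denotes a regular cardinal, and a functor is $\lambda$-accessible when it preserves $\lambda$-filtered colimits.

\section{Multitensors and monads over $\Set$}
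\label{sec:prelim}

\subsection{Recalling multitensors}
A $V$-graph $X$ has a set $X_0$ of objects and homs $X(a,b) \in V$. A morphism of $V$-graphs is a function on objects together with maps on homs. A \emph{sequence} $Z=(Z_1,\dots,Z_n)$ of objects of $V$, where $n \geq 0$, is regarded as the linear $V$-graph on $\{0,\dots,n\}$ with $Z(i{-}1,i)=Z_i$ and all other homs $\emptyset$. By a \emph{walk} of length $n$ in $X$ we mean any tuple $x=(x_0,\dots,x_n)$ of objects, and we put
\[ X_x=(X(x_0,x_1),\dots,X(x_{n-1},x_n)). \]
A morphism $f:Z \to X$ amounts to a walk $x$ together with maps $f_i:Z_i \to X(x_{i-1},x_i)$. Taking the $f_i$ to be identities gives $\overline{x}:X_x \to X$.

A \emph{multitensor} $E$ on $V$ consists of functors $E_n:V^n \to V$ for $n \geq 0$, and natural maps
\[ u:B \to E_1B \qquad\qquad \sigma:E(E(Z^1),\dots,E(Z^k)) \to E(Z^1 \cdots Z^k), \]
where juxtaposition is concatenation, such that
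\[ \sigma u=1, \qquad \sigma E(u,\dots,u)=1, \qquad \sigma\sigma=\sigma E(\sigma,\dots,\sigma). \]
It is \emph{normal} when $u$ is an identity, and $\lambda$-accessible when all the $E_n$ are. A choice of $0=r_0 \leq \dots \leq r_k=n$ \emph{cuts} a walk $x$ into blocks $x^i=(x_{r_{i-1}},\dots,x_{r_i})$, and determines the coarse walk $y=(x_{r_0},\dots,x_{r_k})$. An \emph{$E$-category} is a $V$-graph $X$ with maps $\kappa_x:E(X_x) \to X(x_0,x_n)$ such that
\begin{equation}\label{eq:axioms}
\kappa_{(a,b)}u=1, \qquad\qquad \kappa_x\sigma=\kappa_yE(\kappa_{x^1},\dots,\kappa_{x^k})
\end{equation}
for all cuttings. An $E$-functor is a graph morphism commuting with the $\kappa_x$, and $U^E:\Enrich E \to \G V$ is the forgetful functor.

The functor $E_1$ is a monad. Each $E(Z)$ is an $E_1$-algebra via $\sigma$, and each hom of an $E$-category is one via $\kappa_{(a,b)}$. The maps $E(f_1,\dots,f_n)$, $\sigma$ and $\kappa_x$, and the hom maps of $E$-functors, are then algebra morphisms (see \cite{BW} lemma(2.7)). We use this without further comment.

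For an $E$-category $X$ and $f:Z \to X$ with walk $x$, write
\[ \ev{f}=\kappa_xE(f_1,\dots,f_n):E(Z) \to X(x_0,x_n). \]
If $Z=Z^1 \cdots Z^k$, with block inclusions $\iota_i:Z^i \to Z$, then the second axiom of (\ref{eq:axioms}) takes the form
\begin{equation}\label{eq:assoc}
\ev{f}\sigma=\big\langle(\ev{f\iota_1},\dots,\ev{f\iota_k})\big\rangle,
\end{equation}
in which $(\ev{f\iota_1},\dots,\ev{f\iota_k})$ is the morphism $(E(Z^1),\dots,E(Z^k)) \to X$ along the coarse walk.

Let $F$ be a multitensor on $W$, and write $HZ=(HZ_1,\dots,HZ_n)$ for a functor $H:V \to W$. A \emph{lax monoidal structure} on $H$ consists of natural maps $\psi:F(HZ) \to HE(Z)$ with $\psi u=Hu$ and $\psi\sigma=H\sigma \circ \psi \circ F(\psi,\dots,\psi)$. It induces a functor $H_\psi:\Enrich E \to \Enrich F$ over $\G H$, the compositions of $H_\psi X$ being $H\kappa_x \circ \psi$. When $H$ is an identity, $\psi$ is a \emph{morphism of multitensors} $F \to E$ and we write $\psi^*$ for $H_\psi$.

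\subsection{Constructing a multitensor from a monad}
A monad $(T,\eta,\mu)$ on $\G V$ is \emph{over $\Set$} when $T$ leaves object sets and object functions unchanged, and $\eta$ and $\mu$ are identities on objects. We write $T=\Gamma E$ when there is an isomorphism $(\G V)^T \iso \Enrich E$ over $\G V$. This determines $T$ up to isomorphism, and agrees with (\ref{eq:paths}) for distributive $E$ by \cite{W} proposition(3.2.1).

For a $T$-algebra $X$ and $f:Z \to X$, let $f^\sharp:TZ \to X$ be the algebra morphism with $f^\sharp\eta=f$. Retaining this operation only for sequences $Z$ gives the following notion, which is that of an algebra for a relative monad \cite{ACU}.

\begin{definition}
An \emph{extension operator} on a $V$-graph $X$ assigns to each sequence $Z$ and each $f:Z \to X$ a morphism $f^\dagger:TZ \to X$, such that $f^\dagger\eta=f$ and $(f^\dagger g)^\dagger=f^\dagger g^\sharp$ for all sequences $Z'$ and $g:Z' \to TZ$. Graphs with an extension operator, and graph morphisms $h$ satisfying $(hf)^\dagger=hf^\dagger$, form a category $\Ext(T)$. We denote by $J:(\G V)^T \to \Ext(T)$ the functor which equips an algebra with $(-)^\sharp$.
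\end{definition}

Put $\Tb(Z)=TZ(0,n)$ for $Z$ of length $n$. Given an extension operator on $X$, define $\ev{f}=f^\dagger_{0,n}:\Tb(Z) \to X(f0,fn)$ and $\kappa_x=\ev{\overline{x}}$. For a morphism $g$ between sequences we have $(fg)^\dagger=(f^\dagger\eta g)^\dagger=f^\dagger Tg$. Hence $\ev{f}=\kappa_x\Tb(f_1,\dots,f_n)$, in agreement with the earlier notation.

The unit of $\Tb$ is $u=\eta_{0,1}$. For $Z=Z^1 \cdots Z^k$ let
\[ \tau:(\Tb(Z^1),\dots,\Tb(Z^k)) \to TZ \]
have hom maps $\tau_i=\ev{\eta\iota_i}$, and put $\sigma=\ev{\tau}$. Then
\[ \ev{f}\sigma=(f^\dagger\tau^\sharp)_{0,k}=\ev{f^\dagger\tau}, \]
and the hom maps of $f^\dagger\tau$ are the $\ev{f\iota_i}$. So (\ref{eq:assoc}) holds, and $\kappa_{(a,b)}u=1$ holds because $f^\dagger\eta=f$. The three multitensor axioms for $\Tb$ follow respectively from $\tau^\sharp\eta=\tau$, from $\ev{\eta}=1$, and from (\ref{eq:assoc}) with $f=\tau$. This is the multitensor of \cite{W} section(4.1) and \cite{BCW0} section(3), and we have obtained functors
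\[ N:\Ext(T) \to \Enrich{\Tb}, \qquad\qquad K_T=NJ:(\G V)^T \to \Enrich{\Tb} \]
over $\G V$. The second of these is universal. The proof adapts that of \cite{W} proposition(4.4.2), which deals with the distributive case.

\begin{proposition}\label{prop:universal}
Let $T$ be a monad on $\G V$ over $\Set$, $F$ be a multitensor on $W$, and $H:V \to W$ be a functor. For each functor $\Phi:(\G V)^T \to \Enrich F$ over $\G H$, there is a unique lax monoidal structure $\psi:F(HZ) \to H\Tb(Z)$ with $\Phi=H_\psi K_T$.
\end{proposition}
\begin{proof}
For a $T$-algebra $X$ write $\kappa'$ for the compositions of $\Phi X$, and for $f:Z \to X$ with walk $x$ put $[f]=\kappa'_xF(Hf_1,\dots,Hf_n)$. If $\Phi=H_\psi K_T$ then $[\eta_Z]=H\ev{\eta_Z} \circ \psi=\psi$, which gives uniqueness. So define $\psi_Z=[\eta_Z]$. Since $\Phi f^\sharp$ is an $F$-functor and $f=f^\sharp\eta$, we have
\begin{equation}\label{eq:psi}
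[f]=H\ev{f} \circ \psi_Z.
\end{equation}
Taking $f=\eta \circ (g_1,\dots,g_n)$ shows that $\psi$ is natural. The unit axiom for $\Phi(TZ)$, with $Z$ of length $1$, gives $\psi u=Hu$. The associativity axiom for $\Phi(TZ)$ and (\ref{eq:psi}) give
\[ \psi\sigma=\kappa'_yF([\eta\iota_1],\dots,[\eta\iota_k])=[\tau] \circ F(\psi,\dots,\psi)=H\sigma \circ \psi \circ F(\psi,\dots,\psi). \]
Finally (\ref{eq:psi}) for $f=\overline{x}$ says that $\Phi=H_\psi K_T$.
\end{proof}

\subsection{Nervous monads}
\begin{definition}
A monad $T$ on $\G V$ over $\Set$ is \emph{nervous} when the functor $J:(\G V)^T \to \Ext(T)$ is an isomorphism.
\end{definition}

\begin{remark}
The sequences form a dense full subcategory of $\G V$. So by the nerve theorem for relative monads \cite{AM}, to give an extension operator on $X$ is to extend the presheaf $\G V(-,X)$ from the category of sequences to the category of free $T$-algebras on sequences. Thus $T$ is nervous when it satisfies the conclusion of the nerve theorem of \cite{BMW} for these arities. This is the definition of \cite{BG}, except that our category of arities need not be small. Only the elementary formulation is used below.
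\end{remark}

\begin{lemma}\label{lem:nervous}
If $J$ has a left inverse over $\G V$ then $T$ is nervous. In particular if $T=\Gamma F$ for any multitensor $F$, then $T$ is nervous.
\end{lemma}
\begin{proof}
Let $LJ=1$ over $\G V$ and let $X \in \Ext(T)$. The second axiom for an extension operator says that each $f^\dagger$ is a morphism $J(TZ) \to X$ of $\Ext(T)$. Applying $L$, it is an algebra morphism $TZ \to LX$ extending $f$, so that $f^\dagger=f^\sharp$. Hence $JL=1$. If $\Phi:(\G V)^T \iso \Enrich F$ is an isomorphism over $\G V$, then $\Phi=\psi^*NJ$ by proposition(\ref{prop:universal}), and $\Phi^{-1}\psi^*N$ is a left inverse of $J$.
\end{proof}

\section{Absorbing multitensors}
\label{sec:absorbing}

For a distributive monoidal category, the free enriched category on a sequence has the products $Z_{i+1} \otimes \dots \otimes Z_j$ as its homs for $i \leq j$, and $\emptyset$ for $i>j$. This well-known fact underlies the wreath product of \cite{Berger} (see \cite{W} section(5.3)). Here we establish its analogue for absorbing multitensors. The work lies in defining composition along walks that pass through a backward hom.

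\subsection{Definition and examples}
Write $O=E_1\emptyset$ for the initial $E_1$-algebra, and $\bang:O \to B$ for the unique morphism to an algebra $B$.

\begin{definition}
A multitensor $E$ is \emph{absorbing} when $\bang:O \to E(Z)$ is invertible for each sequence $Z$ having an initial object among its entries.
\end{definition}

\begin{examples}\label{ex:absorbing}
\begin{enumerate}
\item If $E$ preserves $\emptyset$ in each variable then it is absorbing. This covers all distributive multitensors. It also covers all monoidal categories with $B \otimes \emptyset \iso \emptyset \iso \emptyset \otimes B$, such as symmetric sequences of sets which are empty in arity $0$, under substitution.
\item If $S$ is a monad on $\Set$ with $S\emptyset=\emptyset$, then the multitensor $S^\times(Z)=\prod_i SZ_i$ is absorbing. Its categories are those enriched in $(\Set^S,\times)$, by \cite{BW} proposition(2.8). It is distributive only when $S$ preserves coproducts, which fails for convex sets and for semigroups.
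\item For a non-zero commutative ring $R$ let $E(Z)$ be the set underlying the free $R$-module on $\prod_i Z_i$. The $E$-categories are the $R$-linear categories. This multitensor is absorbing, although $O=\{0\}$ is not empty.
\end{enumerate}
\end{examples}

\subsection{Partial $E$-categories}
\begin{definition}
Let $(S,\leq)$ be a preordered set, and call a walk $x$ in $S$ \emph{increasing} when $x_{i-1} \leq x_i$ for all $i$. A \emph{partial $E$-category} $Y$ on $S$ consists of objects $Y(a,b)$ for $a \leq b$, and maps $\kappa_x$ for increasing $x$, satisfying (\ref{eq:axioms}). A \emph{partial functor} from $Y$ to an $E$-category $X$ consists of a function $g:S \to X_0$ and maps $Y(a,b) \to X(ga,gb)$ for $a \leq b$, commuting with the $\kappa_x$ for increasing $x$.
\end{definition}

An $E$-category is thus a partial $E$-category on an indiscrete preorder. For the basic example, let $Z$ be a sequence of length $n$ and for $0 \leq i,j \leq n$ put
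\[ Z[i,j]=\begin{cases} (Z_{i+1},\dots,Z_j) & \text{if } i \leq j, \\ (\emptyset) & \text{if } i>j. \end{cases} \]
Let $s_{ij}:Z[i,j] \to Z$ be the evident morphism, sending the first object to $i$ and the last to $j$. The objects $Y_Z(i,j)=E(Z[i,j])$ for $i \leq j$, with compositions $\sigma$, form a partial $E$-category $Y_Z$ on $\{0<\dots<n\}$.

\begin{lemma}\label{lem:partial-free}
For any multitensor $E$ and $E$-category $X$, the assignment $f \mapsto (\ev{fs_{ij}})_{i \leq j}$ is a bijection from graph morphisms $Z \to X$ to partial functors $Y_Z \to X$.
\end{lemma}
\begin{proof}
The $\ev{fs_{ij}}$ form a partial functor by (\ref{eq:assoc}), and $f_i=\ev{fs_{i-1,i}}u$. Given a partial functor $g$ put $f_i=g_{i-1,i}u$. Then $g_{ij}=g_{ij}\sigma E(u,\dots,u)=\ev{fs_{ij}}$.
\end{proof}

For the rest of this section $E$ is absorbing. Let $A$ be a sequence with $A_p=O$, and let $A'$ be the result of replacing this entry by $\emptyset$. The algebra $E(A)$ need not be initial, but we have the algebra morphism
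\[ \zeta_p=\sigma E(u,\dots,u,1,u,\dots,u):E(A) \to E(A') \]
with the identity in position $p$. Since $E(A')$ is initial, there is a unique $z_p:E(A) \to O$ with $\zeta_p=\bang z_p$.

\begin{lemma}\label{lem:zero}
\begin{enumerate}
\item $z_p$ is natural in the entries $A_i$ with $i \neq p$.\label{z1}
\item For an increasing walk $y$ in a partial $E$-category, $\kappa_yE(1,\dots,\bang,\dots,1)=\bang z_p$, where the $\bang$ on the left is in position $p$.\label{z2}
\item If $A=A^1 \cdots A^k$ and the entry $A_p=O$ lies in $A^q$, then
\[ z_p\sigma=z_qE(1,\dots,z_p,\dots,1), \]
where the inner $z_p:E(A^q) \to O$ refers to that same entry.\label{z3}
\item If $A_p=A_q=O$ then $z_p=z_q$.\label{z4}
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{z1}): $\zeta_p$ is natural in these entries, and all algebra morphisms commute with $\bang$.

(\ref{z2}): Write $o:\emptyset \to Y(y_{p-1},y_p)$ for the unique map. Then $\bang=\kappa E_1(o)$, while the identity on each other hom is $\kappa u$. So by (\ref{eq:axioms}) and the naturality of $\sigma$,
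\[ \kappa_yE(1,\dots,\bang,\dots,1)=\kappa_y\sigma E(u,\dots,E_1o,\dots,u)=\kappa_yE(1,\dots,o,\dots,1)\zeta_p. \]
Now substitute $\zeta_p=\bang z_p$, noting that $\kappa_yE(1,\dots,o,\dots,1)$ is an algebra morphism.

(\ref{z3}): Naturality and associativity of $\sigma$, with $\sigma E(u,\dots,u)=1$ on the blocks other than $A^q$, give
\begin{equation}\label{eq:zeta}
\zeta_p\sigma=\sigma E(1,\dots,\zeta_p,\dots,1).
\end{equation}
The right hand side is $\sigma E(1,\dots,\bang,\dots,1)E(1,\dots,z_p,\dots,1)$. By (\ref{z2}) for the partial $E$-category $Y_{A'}$, this equals $\bang z_qE(1,\dots,z_p,\dots,1)$. Cancel the isomorphism $\bang:O \to E(A')$.

(\ref{z4}): Let $p \neq q$, and let $A''$ be $A$ with both entries replaced by $\emptyset$. By (\ref{eq:zeta}) and $\sigma u=1$, the map $\zeta_p\zeta_q:E(A) \to E(A'')$ is $\sigma$ precomposed with $E$ applied to identities in positions $p$ and $q$, and to $u$ elsewhere. This description is symmetric, so $\bang z_q=\zeta_p\zeta_q=\zeta_q\zeta_p=\bang z_p$. Again $\bang$ is invertible.
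\end{proof}

\begin{proposition}\label{prop:extend}
Let $E$ be absorbing. Each partial $E$-category $Y$ extends to an $E$-category $Y^+$ with $Y^+(a,b)=O$ for $a \not\leq b$. For any $E$-category $X$, restriction is a bijection from $E$-functors $Y^+ \to X$ to partial functors $Y \to X$.
\end{proposition}
\begin{proof}
Give $O$ its free algebra structure. If a walk $x$ is not increasing, choose $p$ with $x_{p-1} \not\leq x_p$ and put $\kappa_x=\bang z_p$. By lemma(\ref{lem:zero})(\ref{z4}) the choice is immaterial. For $a \not\leq b$ this gives $\kappa_{(a,b)}=\sigma:E_1O \to O$, so the unit axiom holds.

The equation of lemma(\ref{lem:zero})(\ref{z2}) holds for every walk $y$ of $Y^+$. Indeed suppose that $y_{q-1} \not\leq y_q$. If $q=p$ it is the definition of $\kappa_y$. If $q \neq p$ its left hand side is $\bang z_qE(1,\dots,\bang,\dots,1)$, which is $\bang z_p$ by (\ref{z1}) and (\ref{z4}).

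Consider now a cutting of a walk $x$. If $x$ is increasing then so are the $x^i$ and $y$, and associativity holds by assumption. Otherwise $x_{p-1} \not\leq x_p$ for some step $p$, lying in a block $x^q$, and $\kappa_{x^q}=\bang z_p$. Using the previous paragraph, then (\ref{z1}), then (\ref{z3}), we obtain
\begin{align*}
\kappa_yE(\kappa_{x^1},\dots,\kappa_{x^k}) &= \bang z_qE(\kappa_{x^1},\dots,z_p,\dots,\kappa_{x^k}) \\
&= \bang z_qE(1,\dots,z_p,\dots,1)=\bang z_p\sigma=\kappa_x\sigma.
\end{align*}
Thus $Y^+$ is an $E$-category.

An $E$-functor extending a partial functor $g$ must have $g_{ab}=\bang$ for $a \not\leq b$. With this definition all the $g_{ab}$ are algebra morphisms. If $x_{p-1} \not\leq x_p$, then $g\kappa_x=\bang z_p$, and also $\kappa_{gx}E(g,\dots,\bang,\dots,g)=\bang z_p$ by (\ref{z2}) for $X$ and (\ref{z1}). So $g$ is an $E$-functor.
\end{proof}

\subsection{Free $E$-categories on sequences}
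Put $PZ=Y_Z^+$, so that $PZ(i,j)=E(Z[i,j])$ for all $i$ and $j$. The maps $u$ give a graph morphism $Z \to PZ$.

\begin{corollary}\label{cor:free}
If $E$ is absorbing then $PZ$ is the free $E$-category on the sequence $Z$. The $E$-functor $\widehat{f}:PZ \to X$ extending $f:Z \to X$ has hom maps $\ev{fs_{ij}}$.
\end{corollary}
\begin{proof}
Combine lemma(\ref{lem:partial-free}) with proposition(\ref{prop:extend}). For $i>j$, both $\widehat{f}_{ij}$ and $\ev{fs_{ij}}$ are algebra morphisms out of $O$.
\end{proof}

\section{Characterisation of monads coming from multitensors}
\label{sec:characterisation}

\subsection{Directed monads}
\begin{definition}
A monad $T$ on $\G V$ over $\Set$ is \emph{directed} when for every sequence $Z$ and all objects $i$ and $j$ of $Z$, the map
\[ \ev{\eta s_{ij}}:\Tb(Z[i,j]) \to TZ(i,j), \]
which is the hom map of $Ts_{ij}$ between the first and last objects, is invertible.
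\end{definition}

\begin{theorem}\label{thm:main}
Let $V$ be a category with an initial object, and $T$ be a monad on $\G V$ over $\Set$. The following statements are equivalent.
\begin{enumerate}
\item $T=\Gamma E$ for some absorbing multitensor $E$.\label{m1}
\item $T$ is directed, and $T=\Gamma F$ for some multitensor $F$.\label{m2}
\item $T$ is directed and nervous.\label{m3}
\end{enumerate}
When they hold, $\Tb$ is absorbing, $K_T:(\G V)^T \to \Enrich{\Tb}$ is an isomorphism, and every $E$ as in (\ref{m1}) is isomorphic to $\Tb$.
\end{theorem}

The proof uses the following lemma, which explains where the absorbing condition comes from.

\begin{lemma}\label{lem:directed}
If $T$ is directed, then $\Tb$ is absorbing and $N:\Ext(T) \to \Enrich{\Tb}$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $Z=(A_1,\dots,A_a,\emptyset,B_1,\dots,B_b)$ and $Z'=(B_1,\dots,B_b,\emptyset,A_1,\dots,A_a)$, and put $n=a+b+1$. Both graphs are the disjoint union of the sequences $A$ and $B$. So there is an isomorphism $Z \iso Z'$ sending $0$ to $b+1$ and $n$ to $b$. Since $T$ is directed,
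\[ \Tb(Z)=TZ(0,n) \iso TZ'(b+1,b) \iso \Tb_1\emptyset. \]
These isomorphisms are hom maps of $\Tb$-functors between objects in the image of $K_T$, hence are $\Tb_1$-algebra morphisms. So $\Tb$ is absorbing.

We may therefore apply corollary(\ref{cor:free}) to $\Tb$. The $\Tb$-functor $\widehat{\eta}:PZ \to K_T(TZ)$ is the identity on objects with hom maps $\ev{\eta s_{ij}}$, so it is invertible. Thus $\eta$ exhibits $K_T(TZ)$ as the free $\Tb$-category on $Z$.

For a $\Tb$-category $X$ and $f:Z \to X$, define $f^\dagger$ to be the unique $\Tb$-functor $K_T(TZ) \to X$ extending $f$. For $g:Z' \to TZ$ the composite $f^\dagger g^\sharp$ is a $\Tb$-functor extending $f^\dagger g$, so this is an extension operator. By uniqueness it is preserved by $\Tb$-functors, and we obtain $M:\Enrich{\Tb} \to \Ext(T)$ over $\G V$.

For $X \in \Ext(T)$, each $f^\dagger$ is a morphism of $\Ext(T)$, hence a $\Tb$-functor $K_T(TZ) \to NX$ extending $f$. Thus $MN=1$. For a $\Tb$-category $X$ and a walk $x$ of length $n$, the fact that $\overline{x}^\dagger$ is a $\Tb$-functor gives
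\[ \overline{x}^\dagger_{0,n}=\overline{x}^\dagger_{0,n}\ev{\eta}=\ev{\overline{x}^\dagger\eta}=\ev{\overline{x}}=\kappa_x. \]
Thus $NM=1$.
\end{proof}

\begin{proof}
(\emph{of theorem(\ref{thm:main})}).

(\ref{m1})$\Rightarrow$(\ref{m2}): Let $\Phi:(\G V)^T \iso \Enrich E$ be an isomorphism over $\G V$. By proposition(\ref{prop:universal}), $\Phi=\psi^*K_T$ for a morphism of multitensors $\psi:E \to \Tb$. Both $PZ$ and $\Phi(TZ)$ are free $E$-categories on $Z$, so $\widehat{\eta}:PZ \to \Phi(TZ)$ is invertible. By corollary(\ref{cor:free}) and (\ref{eq:psi}) its hom maps are the composites
\[ E(Z[i,j]) \xrightarrow{\ \psi\ } \Tb(Z[i,j]) \xrightarrow{\ \ev{\eta s_{ij}}\ } TZ(i,j). \]
For $(i,j)=(0,n)$ the second map is an identity, so $\psi_Z$ is invertible for every $Z$. It follows that every $\ev{\eta s_{ij}}$ is invertible. Hence $T$ is directed and $E \iso \Tb$.

(\ref{m2})$\Rightarrow$(\ref{m3}): This is lemma(\ref{lem:nervous}).

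(\ref{m3})$\Rightarrow$(\ref{m1}): By lemma(\ref{lem:directed}), $\Tb$ is absorbing and $K_T=NJ$ is a composite of isomorphisms.
\end{proof}

\begin{corollary}\label{cor:ff}
Let $E$ be an absorbing multitensor on $V$ for which $\Gamma E$ exists, $F$ be any multitensor on $W$, and $H:V \to W$ be any functor. Then $\psi \mapsto H_\psi$ is a bijection from lax monoidal structures on $H$ to functors $\Enrich E \to \Enrich F$ over $\G H$. In particular, if $W=V$ and $\Gamma F$ exists, then multitensor morphisms $F \to E$ correspond bijectively to monad morphisms $\Gamma F \to \Gamma E$.
\end{corollary}
\begin{proof}
With $T=\Gamma E$ we may take $E=\Tb$, and $K_T$ is invertible. Apply proposition(\ref{prop:universal}). For the last statement recall that monad morphisms correspond contravariantly to functors over the base between categories of algebras.
\end{proof}

Weber's theorem describes the distributive part of this correspondence. Comparing the two results, when $V$ has coproducts and $\Tb$ is distributive, $T$ is path-like iff it is directed and nervous.

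\subsection{The hypotheses are needed}
\begin{example}\label{ex:relations}
Let $V=\{0<1\}$, so that a $V$-graph is a set with a binary relation $\rho$. Define $E$ and $F$ on $z=(z_1,\dots,z_n)$ as follows.
\begin{itemize}
\item $E(z)=1$ iff $n \geq 1$ and $z_1=z_n=1$.
\item $F(z)=1$ iff $z=(1)$, or $E(z)=1$ and at least three of the $z_i$ are $1$.
\end{itemize}
Both functions are monotone, are the identity on sequences of length $1$, and have the property that the set of sequences with value $1$ is closed under substitution. So they are normal multitensors, and they are not isomorphic as $E(1,1) \neq F(1,1)$. An $E$-category is a relation such that
\[ a\,\rho\,b \ \text{ and } \ c\,\rho\,d \quad\Longrightarrow\quad a\,\rho\,d. \]
Since $F \leq E$ any such is an $F$-category. The converse follows by composing along the walk $(a,b,a,b,c,d)$. Thus $\Enrich E=\Enrich F$, and a non-absorbing multitensor cannot in general be recovered from its monad.

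The common monad $T$ closes a relation under the displayed rule, and is nervous by lemma(\ref{lem:nervous}). It is not directed, by lemma(\ref{lem:directed}), since $\Tb(1,0,1)=1$ while $\Tb(0)=0$.
\end{example}

\begin{example}\label{ex:path-like}
Let $V=\Set$. Consider semicategories equipped with a binary operation $*$ on each hom, such that $p*q=p$ whenever $p$ or $q$ is a composite of two arrows. These are the algebras of a monad $T$ over $\Set$ on graphs, described as follows. Writing $S$ for the free magma monad, the arrows of $TX$ are the non-empty paths in the graph with homs $S(X(a,b))$. Composition is concatenation. The path $p*q$ is the free magma product if $p$ and $q$ both have length $1$, and is $p$ otherwise. The universal property is immediate from those of free magmas and free semicategories. Thus $\Tb_0=\emptyset$, $\Tb(Z)=\prod_iSZ_i$ for non-empty $Z$, and $T$ is path-like and directed.

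Let $X$ have objects $0,1,2$, with $X(0,1)=\{f\}$, $X(1,2)=\{g\}$, $X(0,2)=\{c,h\}$, and all other homs empty. Make the homs into magmas, with $*$ constant at $c$ on $X(0,2)$, and let $\kappa_{(0,1,2)}$ be constant at $c$. All remaining $\kappa_x$ have empty domain. The axioms (\ref{eq:axioms}) hold: for walks of length $1$ they are the $S$-algebra axioms, and for $(0,1,2)$ both sides are constant at $c$ because $c*c=c$. So $X$ is a $\Tb$-category. It is not in the image of $K_T$, since $c$ is a composite and $h*c \neq h$. By theorem(\ref{thm:main}), $T$ is not nervous, and is not of the form $\Gamma F$ for any multitensor $F$.
\end{example}

\begin{remark}
Proposition(4.2.2) of \cite{W} identifies $T$-algebras with $\Tb$-categories for every path-like $T$. Example(\ref{ex:path-like}) shows that distributivity must be added to its hypotheses. It is needed in the proof given there to decompose the homs of $T^2X$. Theorem(4.2.4) of \cite{W} is unaffected.
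\end{remark}

\subsection{Existence of $\Gamma E$}
\label{ssec:existence}
In the absence of formula (\ref{eq:paths}) we obtain $\Gamma E$ from the following result of Fiore and Hur \cite{FH}, which belongs to the theory of transfinite constructions of \cite{Kelly}. \emph{Let $S$ and $S'$ be endofunctors of a cocomplete category $\mathcal C$ which preserve colimits of $\lambda$-chains, and consider two functors over $\mathcal C$ from $S$-algebras to $S'$-algebras. Then the full subcategory of $S$-algebras on which they agree is cocomplete, and monadic over $\mathcal C$.}

\begin{proposition}\label{prop:exist}
Let $E$ be a $\lambda$-accessible multitensor on a category $V$ with coproducts and $\lambda$-filtered colimits. Then $U^E$ creates $\lambda$-filtered colimits. If $V$ is cocomplete then so is $\Enrich E$, and $\Gamma E$ exists and is $\lambda$-accessible.
\end{proposition}
\begin{proof}
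Define endofunctors $Q$ and $Q'$ of $\G V$ over $\Set$ by
\[ QX(a,b)=\coprod_xE(X_x), \qquad Q'X(a,b)=\coprod_{x^1,\dots,x^k}E(E(X_{x^1}),\dots,E(X_{x^k})), \]
the sums being over the walks from $a$ to $b$, and over such walks with a cutting. The maps $u$, the maps $\sigma$, and the coproduct inclusions give natural transformations $e:1 \to Q$, $m:Q' \to Q$ and $c:Q' \to QQ$. An $E$-category is the same as a $Q$-algebra $\gamma:QX \to X$ with $\gamma e=1$ and $\gamma m=\gamma \circ Q\gamma \circ c$.

The argument of \cite{W} section(3.4) shows that $Q$ and $Q'$ are $\lambda$-accessible, as follows. Let $X$ be a $\lambda$-filtered colimit of graphs $X^j$. For a walk $x$ in $X$, let $I_x$ be the category of pairs $(j,\xi)$ with $\xi$ a walk of $X^j$ lying over $x$. It is $\lambda$-filtered, the hom $X(a,b)$ is the colimit over $I_{(a,b)}$ of the corresponding homs of the $X^j$, and the projections $I_x \to I_{(x_{i-1},x_i)}$ are final (\cite{W} proposition(2.2.3) and lemma(3.4.2)). Hence $E(X_x)$ is the colimit over $I_x$ of the $E(X^j_\xi)$. Summing over $x$ gives the claim for $Q$, and likewise for $Q'$. Consequently $U^E$ creates $\lambda$-filtered colimits.

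If $V$ is cocomplete then so is $\G V$ (\cite{W} proposition(2.2.3)), and the quoted result applies with $S=Q$ and $S'=1+Q'$. It remains to see that the monad may be taken over $\Set$. Let $\eta:X \to Y$ exhibit $Y$ as the free $E$-category on $X$. The graph $Y'$ on $X_0$ with homs $Y(\eta a,\eta b)$ is an $E$-category, and $\eta$ factors through the $E$-functor $Y' \to Y$. Freeness gives an $E$-functor $Y \to Y'$ under $X$ which is a section of this. Its object map is inverse to that of $\eta$, so we can relabel $Y$ to make $\eta$ the identity on objects.
\end{proof}

Conversely if $T$ is $\lambda$-accessible then so is $\Tb$, because a filtered colimit of graphs along identity-on-objects morphisms is computed one hom at a time. Together with theorem(\ref{thm:main}) and corollary(\ref{cor:ff}) this gives

\begin{corollary}\label{cor:equivalence}
For cocomplete $V$, the constructions $\Gamma$ and $\overline{(-)}$ form an equivalence between the category of $\lambda$-accessible absorbing multitensors on $V$, and that of $\lambda$-accessible directed nervous monads on $\G V$ over $\Set$.
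\end{corollary}

To treat arbitrary multitensors, let $V_\bot$ be $V$ with a new initial object $\bot$ adjoined, which receives no morphism from any object of $V$. Define $E_\bot(Z)$ to be $E(Z)$ if all the $Z_i$ lie in $V$, and $\bot$ otherwise. The domain of a substitution map is $\bot$ iff its codomain is, so $E_\bot$ is a multitensor, and it is clearly absorbing. An $E$-category is precisely an $E_\bot$-category none of whose homs is $\bot$.

If $V$ is cocomplete then so is $V_\bot$: the colimit of a diagram is $\bot$ if all its values are, and is otherwise the colimit of the part lying in $V$. A $\lambda$-filtered diagram in $V_\bot^n$ either has a coordinate constant at $\bot$, or lies in $V^n$ from some stage onwards. So $E_\bot$ is $\lambda$-accessible iff $E$ is, and corollary(\ref{cor:equivalence}) for $V_\bot$ restricts to

\begin{corollary}\label{cor:all}
For cocomplete $V$, the assignment $E \mapsto \Gamma(E_\bot)$ is an equivalence from the category of all $\lambda$-accessible multitensors on $V$, to that of $\lambda$-accessible directed nervous monads $T$ on $\G(V_\bot)$ over $\Set$ such that $\Tb(Z)=\bot$ exactly when some $Z_i=\bot$.
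\end{corollary}

\section{Lifting a multitensor to the algebras of its unary part}
\label{sec:lifting}

\subsection{The lifting theorem}
Since the homs of an $E$-category are $E_1$-algebras, there is a forgetful functor $\Enrich E \to \G(V^{E_1})$. A \emph{lift} of $E$, in the sense of \cite{BCW0}, is a normal multitensor $E'$ on $V^{E_1}$ with an isomorphism $\Enrich{E'} \iso \Enrich E$ over $\G(V^{E_1})$.

\begin{theorem}\label{thm:lift}
Every $\lambda$-accessible multitensor $E$ on a cocomplete category $V$ has a $\lambda$-accessible lift. If $E$ is absorbing then the lift may be chosen absorbing, and is then unique up to isomorphism.
\end{theorem}

By example(\ref{ex:relations}) uniqueness fails in general, since both multitensors described there are lifts of either one.

\subsection{Proof of the lifting theorem}
Write $W=V^{E_1}$ and $U:W \to V$ for the forgetful functor. Suppose first that $E$ is absorbing. Both $\Enrich E$ and $\G W$ are monadic over $\G V$, the latter by \cite{W} section(2.1), and $\Enrich E$ is cocomplete. By the adjoint triangle theorem \cite{Dubuc} the functor $\Enrich E \to \G W$ has a left adjoint, and by Beck's theorem it is monadic. Let $T$ be the resulting monad on $\G W$. It is $\lambda$-accessible, because both functors to $\G V$ create $\lambda$-filtered colimits. It is over $\Set$ by the argument at the end of the proof of proposition(\ref{prop:exist}). We identify $T$-algebras with $E$-categories. Note that the initial object of $W$ is $O$.

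Proposition(\ref{prop:universal}), applied to this identification, gives a lax monoidal structure $\psi:E(UA) \to U\Tb(A)$ on $U$ with $U_\psi K_T=1$.

\begin{lemma}\label{lem:lift-nervous}
The functor $U_\psi:\Enrich{\Tb} \to \Enrich E$ lies over $\G W$, and $T$ is nervous.
\end{lemma}
\begin{proof}
Let $(B,\beta) \in W$. By construction $\psi_{(B)}$ is $E_1(u_B)$ followed by the $E_1$-action on $\Tb_1B$, where $u_B:B \to \Tb_1B$ is the unit of $\Tb$. As $u_B$ is a morphism of $W$, we get $\psi_{(B)}=u_B\beta$. So if $B$ is a hom of a $\Tb$-category $X$, the action on this hom of $U_\psi X$ is $\kappa u_B\beta=\beta$. Thus $U_\psi$ lies over $\G W$. Then $U_\psi N$ is a left inverse of $J$ over $\G W$, and lemma(\ref{lem:nervous}) applies.
\end{proof}

\begin{lemma}\label{lem:lift-normal}
The unit of $\Tb$ is invertible.
\end{lemma}
\begin{proof}
Let $(B,\beta) \in W$, and consider the free $E$-categories $P(B)$ and $P(E_1B)$ on one-term sequences in $V$. Let $d,d':P(E_1B) \to P(B)$ be the identity-on-objects $E$-functors extending the maps $1$ and $u\beta$ from $E_1B$ to $P(B)(0,1)=E_1B$. By corollary(\ref{cor:free}) they are $\sigma$ and $E_1\beta$ on the hom $(0,1)$, and identities on the other homs. So they have a split coequaliser in $\G V$, which lifts to a coequaliser $C$ in $\Enrich E$ with $C(0,1)=(B,\beta)$.

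For $f:B \to X(a,b)$ in $V$, with $X$ an $E$-category, the equation $\widehat{f}d=\widehat{f}d'$ says that $\kappa E_1f=f\beta$, which is to say that $f$ is a morphism of $W$. So $C$ is the free $E$-category on the $W$-graph $(B)$. Its unit on the hom $(0,1)$ is $\beta u=1_B$, and hence $u_B$ is invertible.
\end{proof}

\begin{lemma}\label{lem:lift-directed}
$T$ is directed.
\end{lemma}
\begin{proof}
Let $A$ be a sequence in $W$. Transport the partial $\Tb$-category $Y_A$ along $(U,\psi)$ to a partial $E$-category, and let $D_A$ be the extension of this provided by proposition(\ref{prop:extend}). The calculation in lemma(\ref{lem:lift-nervous}) shows that as a $W$-graph, $D_A$ has homs $\Tb(A[i,j])$ for $i \leq j$ and $O$ for $i>j$. The unit of $\Tb$ gives a morphism $A \to D_A$ in $\G W$, and so an $E$-functor $\alpha^A:TA \to D_A$.

By lemma(\ref{lem:partial-free}), the maps $\ev{\eta s_{ij}}$ for $i \leq j$ form a partial functor $Y_A \to K_T(TA)$. Transporting it along $(U,\psi)$ and extending, we obtain an $E$-functor $\delta^A:D_A \to TA$. By freeness $\delta^A\alpha^A=1$. When $A$ has length $n$ the map $\delta^A_{0,n}$ is an identity, and therefore so is $\alpha^A_{0,n}$.

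Let $i \leq j$ and $A'=A[i,j]$. There is an $E$-functor $w:D_{A'} \to D_A$ which adds $i$ to each object and is the identity on homs. We have $\alpha^A \circ Ts_{ij}=w\alpha^{A'}$, as the two sides agree on $A'$. On the hom $(0,j-i)$ this reads
\[ \alpha^A_{ij}\delta^A_{ij}=\alpha^{A'}_{0,j-i}=1. \]
So $\delta^A_{ij}=\ev{\eta s_{ij}}$ is invertible.

For $i>j$ the composite $\alpha^A_{ij}\delta^A_{ij}$ is an endomorphism of $O$, so again $\delta^A_{ij}$ is invertible, and $TA(i,j)$ is initial in $W$. By lemma(\ref{lem:lift-normal}) so is $\Tb(A[i,j])=\Tb_1O$. Thus $\ev{\eta s_{ij}}$ is invertible in this case too.
\end{proof}

\begin{proof}
(\emph{of theorem(\ref{thm:lift})}).
Let $E$ be absorbing. By the three lemmas and theorem(\ref{thm:main}), $\Tb$ is an absorbing multitensor with invertible unit, and $K_T$ is an isomorphism $\Enrich E \iso \Enrich{\Tb}$ over $\G W$. Moreover $\Tb$ is $\lambda$-accessible since $T$ is. Replacing $\Tb_1$ by the identity functor along the unit gives the lift. Any absorbing lift $E'$ satisfies $T=\Gamma E'$, so is isomorphic to $\Tb$ by theorem(\ref{thm:main}).

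For general $E$, apply this to the absorbing multitensor $E_\bot$ of section(\ref{ssec:existence}). The category of algebras of its unary part is $W_\bot$, so we obtain a lift $E''$ on $W_\bot$. For a sequence $A$ in $W$ we have the map $\psi:E(UA) \to UE''(A)$, whose domain lies in $V$. Hence $E''(A) \neq \bot$, and $E''$ restricts to a normal $\lambda$-accessible multitensor $E'$ on $W$. On the objects none of whose homs is $\bot$, the isomorphism $\Enrich{E''} \iso \Enrich{E_\bot}$ over $\G(W_\bot)$ restricts to an isomorphism $\Enrich{E'} \iso \Enrich E$ over $\G W$.
\end{proof}

\section{Properties of $\Gamma E$}
\label{sec:properties}

\subsection{The preservation theorem}
A functor $\mathcal A \to \mathcal B$ is a \emph{local right adjoint} when the functors it induces on slices are right adjoints. If $\mathcal A$ has a terminal object it is enough to check the slice over that object. A monad or multitensor is \emph{cartesian} when its functors preserve pullbacks and the naturality squares of its structure maps are pullbacks. It is \emph{local right adjoint} when moreover its functors are local right adjoints. An object $C$ of $V$ is \emph{connected} when $V(C,-)$ preserves coproducts.

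\begin{theorem}\label{thm:properties}
Let $E$ be an absorbing multitensor on $V$ for which $\Gamma E$ exists.
\begin{enumerate}
\item $\Gamma E$ preserves coproducts iff $E_1\emptyset$ is initial.\label{p1}
\item If $V$ has coproducts and $\lambda$-filtered colimits, then $\Gamma E$ is $\lambda$-accessible iff $E$ is.\label{p2}
\end{enumerate}
Suppose now that $V$ is lextensive and $E$ is distributive, and put $e_n=E_n(1,\dots,1)$.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Gamma E$ is cartesian iff $E$ is.\label{p3}
\item $\Gamma E$ is local right adjoint iff $E$ is local right adjoint and, for each $n \geq 2$, every object admitting a morphism to $e_n$ is a coproduct of connected objects.\label{p4}
\end{enumerate}
\end{theorem}

In \cite{W} theorem(3.3.1), $E$ is distributive throughout. Part (\ref{p3}) is proved there when every object of $V$ is a coproduct of connected objects, and part (\ref{p4}) when $V$ is in addition locally presentable. That the monad of the cartesian product on a lextensive category is cartesian is shown in \cite{Fujii} section(7.1).

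\begin{example}
The cartesian product on a lextensive $V$ is a local right adjoint multitensor with $e_n=1$. So the free $V$-category monad is local right adjoint iff every object of $V$ is a coproduct of connected objects. This holds for $V=\textnormal{Fam}(\mathcal B)$ with $\mathcal B$ any finitely complete category, presentable or not. It fails for topological spaces, as $\mathbb Q$ shows. Thus the free topological category monad is cartesian but is not local right adjoint.
\end{example}

\subsection{Colimits and cartesianness}
\begin{proof}
(\emph{of theorem(\ref{thm:properties})(\ref{p1})--(\ref{p3})}).

(\ref{p1}): A family of $E$-categories is a partial $E$-category $Y$ on the disjoint union of their object sets, preordered by lying in the same summand. By proposition(\ref{prop:extend}), $Y^+$ is their coproduct in $\Enrich E$. If $O$ is initial then its underlying graph is their coproduct in $\G V$, so $U^E$ and $\Gamma E$ preserve coproducts. Conversely the graph $(\emptyset)$ is the coproduct of two copies of the empty sequence. So if $\Gamma E$ preserves coproducts then $E_1\emptyset \iso \Gamma E(\emptyset)(0,1)$ is initial.

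(\ref{p2}): One direction is proposition(\ref{prop:exist}). The other follows from $E \iso \overline{\Gamma E}$ and the observation preceding corollary(\ref{cor:equivalence}).

(\ref{p3}): Apart from ensuring extensivity, connected objects enter the proof in \cite{W} section(3.5) only through lemma(3.5.1) there. That lemma says that a square of coproducts is a pullback if the square of indexing sets and all the squares of summands are pullbacks. It holds in any lextensive category. For given maps $A_i \to C_{\phi i}$ and $B_j \to C_{\gamma j}$, universality of coproducts identifies the pullback of $\coprod_iA_i \to \coprod_kC_k \leftarrow \coprod_jB_j$ with the sum over $(i,j)$ of the pullbacks of $A_i$ and $B_j$ over $\coprod_kC_k$. By disjointness such a summand is $A_i \times_{C_k} B_j$ if $\phi i=\gamma j=k$, and is initial if $\phi i \neq \gamma j$.
\end{proof}

\subsection{Local right adjointness}
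\begin{proof}
(\emph{of theorem(\ref{thm:properties})(\ref{p4})}).
Write $T=\Gamma E$, which is given by (\ref{eq:paths}). By (\ref{p3}) only the functors are at issue. The condition on $T$ is that $\G V \to \G V/T1$ have a left adjoint, and that on $E$ is that each $V^n \to V/e_n$ have one, which is automatic for $n=0$. The unique hom of $T1$ is $\coprod_ne_n$. For $C \to e_n$, a graph $X$ and objects $a,b$ of $X$, let $H_C(X,a,b)$ be the set of maps
\[ C \to \coprod_xE(X_x) \]
over $e_n$, the sum being over the walks of length $n$ from $a$ to $b$. By extensivity, this is the set of maps $C \to TX(a,b)$ over $\coprod_ne_n$.

\emph{Sufficiency}. Let $Y \to T1$ be given. By extensivity each hom $Y(v,w)$ is the sum of its parts over the $e_n$. Decompose the parts with $n \geq 2$ further into connected objects, and discard initial summands. Call the resulting summands $C \to e_n$ the \emph{pieces} from $v$ to $w$. A morphism $Y \to TX$ over $T1$ consists of a function $g:Y_0 \to X_0$ and, for each piece $C$ from $v$ to $w$, an element of $H_C(X,gv,gw)$.

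If $n=0$ this set is a singleton when $gv=gw$, and is otherwise empty since $\emptyset$ is strict. If $n \geq 1$, let the sequence $LC$ be the value at $C$ of the left adjoint to $V^n \to V/e_n$. Either $n=1$ and there is just one walk, or $C$ is connected. In both cases $H_C(X,gv,gw)$ is the set of morphisms $LC \to X$ sending $0$ to $gv$ and $n$ to $gw$.

Form a graph $Y'$ as follows. Start from $Y_0$, and identify $v$ with $w$ for each piece from $v$ to $w$ with $n=0$. For each piece $C$ from $v$ to $w$ with $n \geq 1$, adjoin $n-1$ new objects and attach the $n$ entries of $LC$ as a path of edges from $v$ to $w$ through them. Let each hom of $Y'$ be the coproduct of the edges attached between its endpoints. Then morphisms $Y' \to X$ correspond to morphisms $Y \to TX$ over $T1$, naturally in $X$, as required.

\emph{Necessity}. Fix $n \geq 1$ and $C \to e_n$. Applying the left adjoint to the corresponding morphism $(C) \to T1$, we obtain a graph $G$ with two objects $s$ and $t$, and bijections
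\[ H_C(X,a,b) \iso \{h:G \to X \ \mid \ hs=a, \ ht=b\} \]
natural in $(X,a,b)$. Call such morphisms $h$ \emph{bipointed}.

For a sequence $Z$ of length $n$, distributivity gives $H_C(Z,0,n) \iso (V/e_n)(C,E(Z))$. For $Z=(1,\dots,1)$ this is a singleton, so there is exactly one bipointed morphism $\ell:G \to (1,\dots,1)$. As $\emptyset$ is strict, $G(v,w)$ is initial unless $\ell w=\ell v+1$. Every bipointed morphism $G \to Z$ lies over $\ell$, and so amounts to a family of maps
\[ \coprod_{\ell v=i-1,\ \ell w=i}G(v,w) \to Z_i \qquad\qquad (1 \leq i \leq n). \]
Thus these coproducts provide the value at $C$ of a left adjoint to $V^n \to V/e_n$.

Now let $n \geq 2$, and let $S$ be the set of objects of $G$ which $\ell$ sends to the object $1$. It contains neither $s$ nor $t$. For a set $I$ let $X_I$ be the graph obtained from $(1,\dots,1)$ by replacing the object $1$ with $I$ copies of it, the homs being inherited along the projection $X_I \to (1,\dots,1)$. A bipointed morphism $G \to X_I$ lies over $\ell$, and so is just a function $S \to I$. On the other hand
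\[ H_C(X_I,0,n) \iso (V/e_n)(C,I \cdot e_n) \iso V(C,I \cdot 1). \]
We thus have bijections $I^S \iso V(C,I \cdot 1)$ natural in $I$.

The identity of $S$ corresponds to a map $C \to S \cdot 1$, which decomposes $C$ as $\coprod_{v \in S}C_v$. By naturality the bijection above is the product over $v \in S$ of the canonical functions $I \to V(C_v,I \cdot 1)$. For non-empty $I$ these are functions between non-empty sets, so each of them is bijective. The case $|I|=2$ shows that $C_v$ is not initial, so they are bijective for empty $I$ as well. Hence $V(C_v,-)$ preserves copowers of $1$. In a lextensive category this implies that $C_v$ is connected (\cite{W} lemma(A.1.7)), and so $C$ is a coproduct of connected objects.
\end{proof}

\end{document}
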